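\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsfonts}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bl}{\boldsymbol{e_\ell}}
\newcommand{\br}{\boldsymbol{e_r}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Interpolation of minimal degree]{Two-sided polynomial interpolation of minimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A consistent interpolation problem in $\bH[z]$ with $n$ left and $m$ right conditions is known to have a solution of degree at most $n+m-1$. We find its solutions of minimal degree, which answers a question of Bolotnikov. The degrees of solutions are governed by four indices of the nodes. For arbitrary conjugacy classes and multiplicities, we list all quadruples that occur and show that each occurs on a manifold of explicit codimension. For the Lagrange problem with $k$ left nodes conjugate to right nodes, the optimal degree bound is $n+m-1-\lfloor k/2\rfloor$ for generic nodes, and it takes every value from this one to $n+m-1$. The generic value and the exact range of the optimal bound are obtained over every division ring of finite dimension over its center.
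\end{abstract}

\maketitle

\section{Introduction}

The complex polynomials with prescribed values at $n$ distinct points are those of the form $\widetilde f+ph$, where $\widetilde f$ is the Lagrange polynomial, $p$ is the monic polynomial of degree $n$ vanishing at the nodes, and $h$ is arbitrary. This formula also displays the degree of each solution. In particular, $\widetilde f$ has the least degree, and $n-1$ is the best bound for it that is valid for all target values.

Let $\bH[z]$ be the ring of polynomials in a central variable over the real quaternions. A polynomial $f=\sum z^jf_j$ has a left and a right value at $\alpha\in\bH$,
$$
f^{\bl}(\alpha)=\sum\alpha^jf_j,\qquad f^{\br}(\alpha)=\sum f_j\alpha^j .
$$
For sets of nodes $\Lambda=\{\alpha_1,\ldots,\alpha_n\}$ and $\Omega=\{\beta_1,\ldots,\beta_m\}$, the {\em two-sided Lagrange problem} asks for $f\in\bH[z]$ with
\begin{equation}
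f^{\bl}(\alpha_i)=c_i\quad(1\le i\le n),\qquad f^{\br}(\beta_j)=d_j\quad(1\le j\le m).
\label{lagr}
\end{equation}
It was solved by Bolotnikov \cite{B1}. He reduced it to the case where
\begin{enumerate}
\item[{\bf (A)}] no conjugacy class contains three of the $n+m$ nodes, no $\beta_j$ is real, and $\alpha_i$ is conjugate to $\beta_j$ exactly when $i=j\le k$.
\end{enumerate}
His main result \cite[Theorem 5.9]{B1} writes the solutions of a consistent problem as
\begin{equation}
f=\widetilde f+f_{\mu_1,\ldots,\mu_k}+PhQ,\qquad h\in\bH[z].
\label{bol}
\end{equation}
Here $P$ is the left minimal polynomial of $\Lambda$, $Q$ is the right minimal polynomial of $\Omega$, each $\mu_i$ runs through a real plane, and the first two terms have degree less than $n+m$. Multiple nodes were considered later in \cite{B2}, and the Lagrange and Hermite problems over division rings in \cite{B3,B4}. The one-sided theory goes back to Lam \cite{L1}.

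The first two terms in \eqref{bol} may cancel in many leading coefficients, so the formula does not display the degree of $f$. The paper \cite{B1} ends by asking for the solutions of minimal degree, and how far the degree can be lowered by a choice of $\mu_1,\ldots,\mu_k$. To our knowledge these questions have remained open. We answer them here, with no restriction on the position or the multiplicities of the nodes.

Section 2 fixes the setting, which is that of a division ring of finite dimension $N$ over its center. In Section 3 we replace \eqref{bol} by a parametrization with central polynomial parameters $h_1,\ldots,h_N$:
\begin{equation}
f=f_*+\sum_{j=1}^Nh_jg_j,\qquad
\deg f=\max\Big\{\deg f_*,\ \max_j\,(\deg h_j+\nu_j)\Big\}.
\label{param}
\end{equation}
The {\em indices} $\nu_1\le\ldots\le\nu_N$ depend only on the nodes, and $\nu_N-1$ is the optimal degree bound for these nodes. This step is an application of reduced bases \cite{Fo}, a standard tool in matrix interpolation \cite{BL,VB}. The main work is to determine the indices.

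In Section 4 we find the generic values and the exact ranges of $\nu_1$ and $\nu_N$ (Theorem \ref{T:range}). In Section 5 we describe all four indices over $\bH$ (Theorem \ref{T:strata}). Section 6 specializes the results to the problem \eqref{lagr}. When the nodes move in any fixed conjugacy classes subject to {\bf (A)}, the quadruples of integers that occur are precisely those with
\begin{equation}
n+m-k\le\nu_1\le\nu_2\le\nu_3\le\nu_4\le n+m,\qquad \sum\nu_j=4(n+m)-2k,
\label{list}
\end{equation}
and each occurs on a submanifold of codimension
\begin{equation}
\tau(\nu)=\sum_{i<j}(\nu_j-\nu_i-1)_+,\qquad x_+:=\max\{x,0\}.
\label{codim}
\end{equation}
Thus the optimal bound for generic nodes is $n+m-1-\lfloor k/2\rfloor$. For $k\ge2$, the bound $n+m-1$ is sharp only on a set of nodes of codimension $2k-3$. Section 6 also gives a formula for the minimal degree in terms of the data in \eqref{lagr}.

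\section{Background}

Throughout, $D$ is a non-commutative division ring of finite dimension $N=s^2$ over its center $F$. The field $F$ is infinite, by Wedderburn's theorem. Hence finitely many non-empty Zariski open subsets of a finite-dimensional $F$-space always intersect. We put $\cA=D[z]$ and write $\cA_l$ for the space of polynomials of degree less than $l$, with $\deg0=-\infty$. Dimensions are taken over $F$. Degrees and leading coefficients extend to the division ring $D(z)=D\otimes_FF(z)$.

Let $\overline F$ be the algebraic closure of $F$. We identify $D\otimes\overline F$ with $\overline F^{s\times s}$, so that elements of $\cA$ become matrix polynomials. Their traces $\Tr f$, their determinants, and all coefficients of their characteristic polynomials belong to $F[z]$. Since leading coefficients are invertible,
\begin{equation}
\deg\det f=s\deg f\qquad(0\ne f\in D(z)).
\label{degdet}
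\end{equation}

\subsection{The general two-sided problem}
Let $P,Q\in\cA$ be monic of degrees $n$ and $m$, with $n+m\ge1$. Given $f_{\boldsymbol\ell},f_{\bf r}\in\cA$, we look for $f\in\cA$ such that
\begin{equation}
f-f_{\boldsymbol\ell}\in P\cA,\qquad f-f_{\bf r}\in\cA Q.
\label{prob}
\end{equation}
For the problem \eqref{lagr}, $P$ generates the right ideal of polynomials whose left values vanish on $\Lambda$, and $Q$ generates the left ideal of those whose right values vanish on $\Omega$. Arbitrary $P$ and $Q$ allow for multiple nodes. Solvability criteria can be found in \cite{B1,B2,B3,B4}. The solution set of a consistent problem is a coset of the quasi-ideal
$$
K(P,Q)=P\cA\cap\cA Q,
$$
and every coset arises in this way.

\subsection{Lattices and their indices}
A {\em lattice} is an $F[z]$-submodule $K\subset\cA$ of rank $N$. It is free. A basis $g_1,\ldots,g_N$ of $K$, of degrees $\nu_1\le\ldots\le\nu_N$, is {\em reduced} if its leading coefficients are linearly independent over $F$.

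Every basis can be turned into a reduced one. Indeed, suppose that the leading coefficients satisfy a relation with coefficients $t_j\in F$, and let $t_i$ be the last non-zero one. Replacing $g_i$ by $\sum_{j\le i}t_jz^{\nu_i-\nu_j}g_j$ gives a basis with a smaller sum of degrees.

For a reduced basis the leading terms cannot cancel, so
\begin{equation}
\deg\sum r_jg_j=\max_j\,(\deg r_j+\nu_j)\qquad(r_j\in F(z)).
\label{pred}
\end{equation}
It follows that for $l\ge0$,
\begin{equation}
\dim(K\cap\cA_l)=\sum_j(l-\nu_j)_+,\qquad \dim(\cA_l+K)/K=\sum_j\min\{l,\nu_j\}.
\label{dims}
\end{equation}
Hence the integers $\nu_j=\nu_j(K)$ depend only on $K$. We call them the {\em indices} of $K$. By \eqref{dims}, we have $\sum\nu_j=\dim\cA/K$ and
\begin{equation}
K\cap\cA_l=\{0\}\iff l\le\nu_1,\qquad \cA_l+K=\cA\iff l\ge\nu_N.
\label{ends}
\end{equation}

\begin{lemma}\label{L:dual}
Let $K^*=\{y\in D(z):\Tr(yf)\in F[z]\text{ for all }f\in K\}$. The least degree of a non-zero element of $K^*$ is $-\nu_N(K)$.
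\end{lemma}

\begin{proof}
The form $\Tr(yf)$ is non-degenerate on $D$, and $K^*$ is spanned over $F[z]$ by the basis $g_j^*$ dual to a reduced basis $g_j$. The coordinate matrix of the elements $z^{-\nu_j}g_j$ is regular and invertible at infinity, and so is its inverse. Therefore the $g_j^*$ have degrees $-\nu_j$ and independent leading coefficients. The analog of \eqref{pred} for this basis gives the claim.
\end{proof}

\subsection{Similar polynomials}
Write the Smith forms
\begin{equation}
P=U\diag(p_1,\ldots,p_s)U',\qquad Q=V'\diag(q_1,\ldots,q_s)V,
\label{smith}
\end{equation}
where $U,U',V,V'$ are invertible over $\overline F[z]$, and the {\em invariant factors} $p_1\mid\ldots\mid p_s$ and $q_1\mid\ldots\mid q_s$ are monic. As an $\overline F[z]$-module, $(\cA/P\cA)\otimes\overline F$ is the direct sum of the modules $(\overline F[z]/(p_i))^s$. So the $p_i$, each taken $s$ times, are the invariant factors of the $F[z]$-module $\cA/P\cA$. In particular $p_i\in F[z]$, and $p_s$ is the least central multiple of $P$.

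Monic polynomials $P$ and $P'$ are {\em similar} if the right $\cA$-modules $\cA/P\cA$ and $\cA/P'\cA$ are isomorphic. This holds if and only if they have the same invariant factors. Indeed, equal invariant factors make the modules isomorphic over $\overline F$. By the Noether--Deuring theorem \cite[(19.25)]{L2}, finite-dimensional modules that become isomorphic over a field extension are isomorphic. It follows that left modules lead to the same notion. We denote the similarity class of $P$ by $\cS(P)$.

Put $\chi=p_sq_s$. Then $\chi\cA\subset K(P,Q)$, so $K(P,Q)$ is a lattice. Let $G$ be the group of units of the finite-dimensional algebra $\cB=\cA/\chi\cA$. It is Zariski open in $\cB$. We use the same letter for a polynomial and its class in $\cB$. For $u,v\in G$, define monic polynomials $P_u$ and $Q_v$ by
$$
P_u\cA=\{f\in\cA: uf\in P\cA\},\qquad \cA Q_v=\{f\in\cA: fv\in\cA Q\}.
$$

\begin{lemma}\label{L:orbit}
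We have $\cS(P)=\{P_u:u\in G\}$, $\cS(Q)=\{Q_v:v\in G\}$ and
\begin{equation}
K(P_u,Q_v)=\{f\in\cA: ufv\in K(P,Q)\}.
\label{twist}
\end{equation}
\end{lemma}

\begin{proof}
The map $f\mapsto uf$ induces an isomorphism $\cA/P_u\cA\to\cA/P\cA$. Conversely, any isomorphism $\cA/P'\cA\to\cA/P\cA$ is induced by $f\mapsto xf$ for some $x$ with $x\cB+P\cB=\cB$. Bass' theorem \cite[(20.9)]{L2} says that if $I$ is a right ideal of a semilocal ring $\cB$ and $x\cB+I=\cB$, then $x+I$ contains a unit. For a unit $u\in x+P\cB$ we get $P'=P_u$. The statement on $Q$ is symmetric. Finally, since $u$ and $v$ are invertible modulo $\chi$, we have $ufv\in P\cA$ if and only if $uf\in P\cA$, and $ufv\in\cA Q$ if and only if $fv\in\cA Q$.
\end{proof}

\section{Solutions of minimal degree}

For $r\in F(z)$, let $\{r\}$ denote $r$ minus its polynomial part.

\begin{theorem}\label{T:param}
Let $g_1,\ldots,g_N$ be a reduced basis of $K=K(P,Q)$, and let $f_0$ be any solution of \eqref{prob}. Write $f_0=\sum r_jg_j$ with $r_j\in F(z)$, and put $f_*=\sum\{r_j\}g_j$.
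\begin{enumerate}
\item The first formula in \eqref{param}, with $h_j\in F[z]$, produces every solution exactly once, and the second gives its degree.
\item The polynomial $f_*$ is a solution of minimal degree. If $f_*\ne0$, the solutions of this degree form an affine space of dimension $\sum_j(\deg f_*+1-\nu_j)_+$.
\item For fixed $P$ and $Q$, the minimal degrees of consistent problems with $f_*\neq0$ are exactly $0,1,\ldots,\nu_N-1$. The value $\nu_N-1$ is taken for all cosets $f_0+K$ outside a proper subspace of $\cA/K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $f_0-f_*\in K$, the solution set is $f_*+K$. We have $\deg(\{r_j\}+h_j)=\max\{\deg\{r_j\},\deg h_j\}$, so (1) follows from \eqref{pred}. Part (2) follows from (1). The minimal degree is less than $l$ if and only if $f_0\in\cA_l+K$. By \eqref{dims}, these subspaces increase strictly for $l=0,\ldots,\nu_N$, and the last one is $\cA$. This gives (3).
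\end{proof}

Thus $\nu_N$ is the least $l$ such that every consistent problem has a solution of degree less than $l$. By \eqref{ends}, $\nu_1$ is the largest $l$ such that no problem has two such solutions.

\section{Optimal degree bounds}

Put $\lambda_{ij}=\lcm(p_i,q_j)$. We shall need the averages of the matrix $[\deg\lambda_{ij}]$ over its diagonal, over all entries, and over its antidiagonal:
\begin{equation}
a=\frac1s\sum_{i=1}^s\deg\lambda_{ii},\qquad
\omega=\frac1{s^2}\sum_{i,j=1}^s\deg\lambda_{ij},\qquad
b=\frac1s\sum_{i=1}^s\deg\lambda_{i,s+1-i}.
\label{aob}
\end{equation}
They depend only on the classes $\cS(P)$ and $\cS(Q)$. In this section $Q$ is fixed, and
$$
K=K(P,Q),\qquad K_u=K(P_u,Q)=\{f\in\cA:uf\in K\}.
$$
We also put $\Delta_-=\prod_i\lambda_{ii}$ and $\Delta_+=\prod_i\lambda_{i,s+1-i}$. These polynomials have degrees $sa$ and $sb$, and both divide $\chi^s$.

\begin{lemma}\label{L:bounds}
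The indices of $K$ satisfy $\sum\nu_j=N\omega$, $\nu_1\ge a$ and $\nu_N\le b$.
\end{lemma}

\begin{proof}
By \eqref{smith}, a matrix polynomial $UXV$ is a right multiple of $P$ if and only if $p_i\mid X_{ij}$ for all $i,j$. It is a left multiple of $Q$ if and only if $q_j\mid X_{ij}$ for all $i,j$. Hence
\begin{align}
K\otimes\overline F&=\{UXV:\ X_{ij}\in\lambda_{ij}\overline F[z]\},\label{Kbar}\\
K^*\otimes\overline F&=\{V^{-1}YU^{-1}:\ Y_{ji}\in\lambda_{ij}^{-1}\overline F[z]\}.\label{Kstar}
\end{align}
The first equality gives $\dim\cA/K=\sum\deg\lambda_{ij}=N\omega$.

If $x\le x'$ and $y\le y'$, then
$$
\max\{x,y\}+\max\{x',y'\}\le\max\{x,y'\}+\max\{x',y\}.
$$
Apply this to the multiplicities of each zero, one transposition at a time. It shows that for every permutation $\sigma$, the product $\prod_i\lambda_{i,\sigma(i)}$ is a multiple of $\Delta_-$ and a divisor of $\Delta_+$. Expanding determinants, we see that $\det f/\Delta_-$ is a polynomial for $f$ in \eqref{Kbar}, and $\Delta_+\det y$ is a polynomial for $y$ in \eqref{Kstar}. By \eqref{degdet}, non-zero elements of $K$ and $K^*$ have degrees at least $a$ and $-b$, respectively. It remains to use Lemma \ref{L:dual}.
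\end{proof}

\begin{lemma}\label{L:extreme}
There is $u\in G$ with $\nu_1(K_u)=a$, and there is $u\in G$ with $\nu_N(K_u)=b$.
\end{lemma}

\begin{proof}
We begin with a factorization. Let $w\in\cA$ and $\det w=\Delta\rho$, where $\Delta\in F[z]$ divides $\chi^s$ and $\rho\in F[z]$ is coprime with $\chi$. We claim that
\begin{equation}
w=uh=h'u',\qquad \deg h,\ \deg h'\le(\deg\Delta)/s,
\label{fact}
\end{equation}
for some polynomials $h,h',u,u'$ with $u,u'\in G$. Define $h$ by $\cA h=\cA w+\cA\Delta$, and write $w=uh$. Then $\det h$ divides $\Delta\rho$ and $\Delta^s$. Hence it divides $\Delta$, which gives the degree bound. By the Cayley--Hamilton theorem, $\Delta\rho\in\cA w$. Therefore $\rho h\in\cA w=\cA uh$, so that $\rho\in\cA u$. Since $\rho\in G$ and $\cB$ is finite-dimensional, $u\in G$. The second factorization is symmetric.

The element $U\diag(\lambda_{ii})V$ of \eqref{Kbar} has determinant $\Delta_-$, up to a non-zero constant. Write it as $\sum t_iw_i$ with $w_i\in K$ and $t_i\in\overline F$. The product of the values of $\det(\sum t_iw_i)/\Delta_-$ at the zeros of $\chi$ is then a non-zero polynomial in the variables $t_i$. It is non-zero for some $t_i\in F$. Thus there is $w\in K$ with $\det w=\Delta_-\rho$ and $\rho$ coprime with $\chi$. By \eqref{fact}, some $K_u$ contains a polynomial $h\ne0$ of degree at most $a$.

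Next, $\chi K^*\subset\cA$, because $\chi\cA\subset K$. Starting from the antidiagonal matrix $Y$ with entries $\lambda_{i,s+1-i}^{-1}$ in \eqref{Kstar}, the same argument gives $w\in\chi K^*$ with $\det w=(\chi^s/\Delta_+)\rho$ and $\rho$ coprime with $\chi$. By \eqref{fact}, $w=h'u'$ with $\deg h'\le\deg\chi-b$. Let $u$ be inverse to $u'$ modulo $\chi$. Then
$$
h'/\chi\in(w/\chi)u+\cA\subset K^*u+\cA\subset(K_u)^*.
$$
Hence $\nu_N(K_u)\ge b$, by Lemma \ref{L:dual}. In both cases Lemma \ref{L:bounds} gives equality.
\end{proof}

We next show that generically the indices differ by at most one. The proof combines the division algorithm with a property of matrices of maximal rank in a linear space (cf.\ \cite{Fl}). It is modeled on Schofield's treatment of homomorphisms between general representations of a quiver \cite{S}.

\begin{lemma}\label{L:generic}
There is a non-empty Zariski open set $G^\circ\subset G$ such that $\nu_1(K_u)=\lfloor\omega\rfloor$ and $\nu_N(K_u)=\lceil\omega\rceil$ for all $u\in G^\circ$.
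\end{lemma}

\begin{proof}
Fix $l\ge0$ and put $E=\cA Q\cap\cA_l$. The $F$-linear maps
$$
M(\xi):E\to\cA/P\cA,\qquad f\mapsto\xi f+P\cA,
$$
depend linearly on $\xi\in\cB$. The units at which $M$ attains its maximal rank form a non-empty Zariski open set $G_l$. We claim that for $u\in G_l$,
\begin{equation}
\nu_1(K_u)<l\ \Longrightarrow\ \nu_N(K_u)\le l.
\label{maxrank}
\end{equation}

Let $0\ne f\in K_u\cap\cA_l=\ker M(u)$. Then $M(\xi)f$ lies in the range of $M(u)$ for every $\xi\in\cB$. Suppose not, and choose $e_i\in E$ so that the vectors $M(u)e_i$ form a basis of that range. For all but finitely many $t\in F$, the vectors $M(u+t\xi)e_i$ together with $M(u+t\xi)f=tM(\xi)f$ would be independent. This contradicts the maximality of the rank.

Now take any $g\in\cA Q$ and divide it by $f$:
$$
g=xf+e,\qquad \deg e<\deg f.
$$
Since $f,g\in\cA Q$, we have $e\in E$. The preceding paragraph, with $\xi=ux$, gives $e'\in E$ such that $u(xf-e')\in P\cA$. Thus $g-e-e'\in P_u\cA\cap\cA Q=K_u$. We have shown that $\cA Q\subset\cA_l+K_u$. Moreover, $\cA=\cA_m+\cA Q$ and $m\le\deg f<l$. Hence $\cA=\cA_l+K_u$, and \eqref{maxrank} follows from \eqref{ends}.

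Let $l=\lfloor\omega\rfloor$ and $G^\circ=G_l\cap G_{l+1}$, and take $u\in G^\circ$. The average of the indices of $K_u$ is $\omega$. If $\nu_1<l$, then \eqref{maxrank} would make this average less than $l$. So $\nu_1=l$, and \eqref{maxrank} for $l+1$ gives $\nu_N\le l+1$. As the average is $\omega$, we get $\nu_N=\lceil\omega\rceil$.
\end{proof}

\begin{theorem}\label{T:range}
Let $P,Q\in D[z]$ be monic, and let $a,\omega,b$ be given by \eqref{aob}. As $P'$ runs through $\cS(P)$,
\begin{enumerate}
\item the values of $\nu_N(K(P',Q))$ are exactly the integers in $[\omega,b]$;
\item the values of $\nu_1(K(P',Q))$ are exactly the integers in $[a,\omega]$.
\end{enumerate}
Let $P'=P_u$ with $u$ in the non-empty Zariski open set $G^\circ$. Then every consistent problem \eqref{prob} based on $P'$ and $Q$ has a solution of degree less than $\lceil\omega\rceil$, and at most one of degree less than $\lfloor\omega\rfloor$. Neither bound can be improved for any $P'\in\cS(P)$.
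\end{theorem}

\begin{proof}
By Lemmas \ref{L:bounds}--\ref{L:generic}, it remains to show that no intermediate value is omitted in (1) and (2).

Let $L\supset\chi\cA$ be a lattice, let $u\in G$ be a polynomial of degree one, and put $L_u=\{f\in\cA:uf\in L\}$. Then
\begin{equation}
\nu_1(L_u)\ge\nu_1(L)-1,\qquad \nu_N(L_u)\ge\nu_N(L)-1.
\label{step}
\end{equation}
The first inequality holds because $uL_u\subset L$. For the second, the equality $\cA=\cA_l+L_u$ implies $\cA=u\cA+\chi\cA\subset\cA_{l+1}+L$.

Let $r=\deg\chi$, and consider the polynomial map
$$
D^r\to\cB,\qquad(\gamma_1,\ldots,\gamma_r)\mapsto(z-\gamma_1)\cdots(z-\gamma_r).
$$
At a point with distinct $\gamma_i\in F$, its differential is $(\xi_i)\mapsto-\sum_i\xi_i\prod_{j\ne i}(z-\gamma_j)$. This is a bijection onto $\cA_r\cong\cB$, by the classical Lagrange formula. So the image of the map is Zariski dense. The set $G^\circ\cap(G^\circ)^{-1}$ is open and non-empty. It therefore contains a product $u=u_1\cdots u_r$ of polynomials of degree one, and each $u_i$ lies in $G$. Note that $(K_v)_{u_i}=K_{vu_i}$ for $v\in G$.

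To prove (1), we may assume by Lemma \ref{L:extreme} that $P$ was chosen in its class so that $\nu_N(K)=b$. Along the sequence
$$
K,\ K_{u_1},\ K_{u_1u_2},\ \ldots,\ K_u,
$$
the index $\nu_N$ goes from $b$ to $\lceil\omega\rceil$. By \eqref{step} it drops by at most one at each step, so it takes all intermediate values. To prove (2), we assume instead that $\nu_1(K)=a$, and argue in the same way with the sequence $K_{u^{-1}},K_{u^{-1}u_1},\ldots,K_{u^{-1}u}=K$. Along it, $\nu_1$ goes from $\lfloor\omega\rfloor$ to $a$.
\end{proof}

\section{All indices in the quaternionic case}

From now on $D=\bH$, so that $F=\R$, $s=2$, $N=4$ and $\omega=(a+b)/2$. For non-decreasing quadruples with equal sums, we write $\nu\preceq\nu'$ if
$$
\nu_j+\ldots+\nu_4\le\nu'_j+\ldots+\nu'_4\qquad(j=2,3,4).
$$
We first realize the quadruple $(a,a,b,b)$, and then obtain all others by perturbation.

\subsection{Complex data}
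Let $f^\sharp$ be obtained from $f$ by conjugating its coefficients. For $f',f''\in\C[z]$, the matrix of $f=f'+f''{\bf j}$ is
$\left[\begin{smallmatrix}f'&f''\\-f''^\sharp&f'^\sharp\end{smallmatrix}\right]$.
Hence $p_1$ is the greatest real divisor of $P$, and $p_1p_2=P^\sharp P$. The polynomial $p_2/p_1=(P/p_1)^\sharp(P/p_1)$ has no real zeros, since such a zero would give a real linear divisor of $P/p_1$.

\begin{lemma}\label{L:complex}
There are $\widehat P\in\cS(P)$ and $\widehat Q\in\cS(Q)$ such that $K(\widehat P,\widehat Q)$ has indices $(a,a,b,b)$.
\end{lemma}

\begin{proof}
Let $\widehat P\in\C[z]$ be the monic polynomial that has the zeros of $p_2$ in the open upper half-plane and the zeros of $p_1$ in the closed lower half-plane, with their multiplicities. Its invariant factors are $p_1,p_2$, so $\widehat P\in\cS(P)$. Define $\widehat Q$ in the same way. Since ${\bf j}\widehat Q=\widehat Q^\sharp{\bf j}$, we have
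$$
K(\widehat P,\widehat Q)=g\,\C[z]\oplus\widetilde g\,\C[z]\,{\bf j},\qquad
g=\lcm(\widehat P,\widehat Q),\quad\widetilde g=\lcm(\widehat P,\widehat Q^\sharp).
$$
Thus $g,\,g{\bf i},\,\widetilde g{\bf j},\,\widetilde g{\bf k}$ is a reduced basis. Comparing multiplicities of zeros gives $gg^\sharp=\lambda_{11}\lambda_{22}$ and $\widetilde g\widetilde g^\sharp=\lambda_{12}\lambda_{21}$. So $\deg g=a$ and $\deg\widetilde g=b$.
\end{proof}

\subsection{Controllable pairs}
Let $W$ be a finite-dimensional real vector space. A pair of real-linear maps $T:W\to W$ and $B:\bH\to W$ is {\em controllable} if the map
\begin{equation}
\bH[z]\to W,\qquad\sum z^jf_j\mapsto\sum T^jBf_j
\label{ctrl}
\end{equation}
is onto. Such pairs form an open set $\mathcal C$. The kernel of \eqref{ctrl} is a lattice. By \eqref{dims}, its indices satisfy
\begin{equation}
\operatorname{rank}\,[B\ \ TB\ \ldots\ T^{l-1}B]=\sum_j\min\{l,\nu_j\},
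\label{rank}
\end{equation}
so they are the controllability indices of $(T,B)$, zeros included. Let $\cO_\nu\subset\mathcal C$ be the set of pairs with indices $\nu$, where $\sum\nu_j=\dim W$. Brunovsk\'y's theorem \cite{Br} states that the sets $\cO_\nu$ are the orbits of the feedback group $\Gamma$. This group acts by
$$
(T,B)\mapsto(X(T+BC)X^{-1},\,XBE),
$$
where $X\in GL(W)$, $E\in GL_4(\R)$, and $C:W\to\bH$ is real-linear. Orbits of smooth semialgebraic group actions are embedded submanifolds \cite[Appendix B]{Gi}, so this is true of $\cO_\nu$.

The tangent space to the orbit at $(T,B)$ consists of the pairs $(XT-TX+BC,\,XB+BE)$ with arbitrary $X,C,E$. Linear functionals on the space of all pairs have the form $(\dot T,\dot B)\mapsto\tr(Y\dot T)+\tr(Z\dot B)$, where $Y:W\to W$, $Z:W\to\bH$, and $\tr$ is the trace of a real operator. Such a functional annihilates the tangent space if and only if
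\begin{equation}
YB=0,\qquad ZB=0,\qquad YT-TY=BZ.
\label{normal}
\end{equation}
The following facts are known \cite{DE,HM}. We include a short verification.

\begin{lemma}\label{L:feedback}
The codimension of $\cO_\nu$ is the number $\tau(\nu)$ in \eqref{codim}. The closure of $\cO_\nu$ in $\mathcal C$ is the union of the $\cO_{\nu'}$ with $\nu\preceq\nu'$.
\end{lemma}

\begin{proof}
Fix a real basis $e_1,\ldots,e_4$ of $\bH$. As a point of $\cO_\nu$, take $W=\bigoplus W_j$ with $W_j=\R[z]/(z^{\nu_j})$, let $T$ be multiplication by $z$, and let $Be_j=1\in W_j$. The system \eqref{normal} splits into blocks $Y_{ij}:W_j\to W_i$ and $Z_{ij}:W_j\to\R$. With $\zeta_t=Z_{ij}(z^t)$, a block with $\nu_j>0$ reads
$$
\zeta_0=0,\qquad Y_{ij}(1)=0,\qquad Y_{ij}(z^{t+1})=zY_{ij}(z^t)+\zeta_t\quad(0\le t<\nu_j).
$$
So the $\zeta_t$ determine $Y_{ij}$. The only remaining condition is $Y_{ij}(z^{\nu_j})=0$, which says that $z^{\nu_i}$ divides $\sum\zeta_tz^{\nu_j-1-t}$. The free parameters are the $\zeta_t$ with $1\le t\le\nu_j-\nu_i-1$. This gives the codimension.

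The ranks \eqref{rank} are lower semicontinuous. So if $\cO_{\nu'}$ meets the closure of $\cO_\nu$, then $\sum\min\{l,\nu'_j\}\le\sum\min\{l,\nu_j\}$ for all $l$, which is equivalent to $\nu\preceq\nu'$.

Conversely, if $\nu\preceq\nu'$, then $\nu$ is reached from $\nu'$ by steps $(\nu'_i,\nu'_j)\to(\nu'_i+1,\nu'_j-1)$ with $\nu'_j\ge\nu'_i+2$. It suffices to treat one step. Consider the lattice generated by
$$
g=z^{\nu'_i}e_i+\varepsilon z^{\nu'_j-1}e_j\qquad\text{and}\qquad z^{\nu'_t}e_t\quad(t\ne i).
$$
It is complementary to the span of the monomials $z^re_t$ with $r<\nu'_t$. Hence it defines a controllable pair on this span that depends continuously on $\varepsilon$. For $\varepsilon=0$ its indices are $\nu'$. For $\varepsilon\ne0$ we may replace the generator $z^{\nu'_j}e_j$ by $zg-\varepsilon z^{\nu'_j}e_j=z^{\nu'_i+1}e_i$. The new basis is reduced and has degrees $\nu$.
\end{proof}

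\subsection{Variation of both polynomials}
The class $\cS(P)$ is a submanifold of the space of monic polynomials of degree $n$, and $u\mapsto P_u$ is a submersion of $G$ onto it. Indeed, by Lemma \ref{L:orbit} the subspaces $P'\cB$ with $P'\in\cS(P)$ form an orbit of the action $I\mapsto u^{-1}I$ of $G$ on a real Grassmannian of $\cB$. The subspace $P'\cB$ depends smoothly on $P'$. Conversely, $z^n-P'$ is the projection of $z^n$ onto $\cA_n$ along $P'\cB$, so $P'$ depends smoothly on $P'\cB$. The same applies to $\cS(Q)$.

Let $K=K(P,Q)$ and $W=\bH[z]/K$, and let $T$ be multiplication by $z$ on $W$. For $u,v\in G$ put
$$
\Phi(u,v)=(T,B_{u,v}),\qquad B_{u,v}x=uxv+K\quad(x\in\bH).
$$
For this pair, the map \eqref{ctrl} is $f\mapsto ufv+K$. It is onto, and its kernel is $K(P_u,Q_v)$ by \eqref{twist}. So $\Phi$ maps $G\times G$ into $\mathcal C$, and $\Phi(u,v)$ has the same indices as $K(P_u,Q_v)$.

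\begin{lemma}\label{L:trans}
The map $\Phi$ is transversal to every orbit $\cO_\nu$.
\end{lemma}

\begin{proof}
Fix $(u,v)$ and put $B=B_{u,v}$. Let $(Y,Z)$ satisfy \eqref{normal} and annihilate the range of the differential of $\Phi$ at $(u,v)$. We must show that $Y=0$ and $Z=0$.

Take $\xi,\eta\in\bH$ and $j\ge0$. Differentiating $\Phi\big(u(1+\varepsilon z^j\xi),(1+\varepsilon z^j\eta)v\big)$ at $\varepsilon=0$ gives the tangent vector $(0,T^jBS)$, where $Sx=\xi x+x\eta$. For purely imaginary $\xi$ and $\eta$, these operators $S$ are skew-symmetric on $\bH=\R^4$ and form a six-dimensional space. So they exhaust the skew-symmetric operators. Since $\tr(ZT^jBS)=0$ for all of them, every operator $ZT^jB$ is symmetric.

For large real $t$, let $R=(tI-T)^{-1}$. Then
$$
\phi=ZRB=\sum_{j\ge0}t^{-j-1}ZT^jB
$$
is symmetric as well. The last equation in \eqref{normal} says that $BZ=R^{-1}Y-YR^{-1}$. Together with $YB=0$, it yields
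$$
\phi^2=Z(YR-RY)B=ZYRB\qquad\text{and}\qquad YR^{-1}Y=Y^2R^{-1}.
$$
Consequently,
$$
\tr\phi^2=\tr(BZYR)=\tr(R^{-1}Y^2R)-\tr(YR^{-1}YR)=\tr Y^2-\tr Y^2=0.
$$
A real symmetric operator with this property is zero. As this holds for all large $t$, we get $ZT^jB=0$ for all $j$, and so $Z=0$ by controllability. Now $Y$ commutes with $T$, and $YT^jB=T^jYB=0$ for all $j$. Hence $Y=0$.
\end{proof}

We can now give the full description of the indices.

\begin{theorem}\label{T:strata}
Let $P,Q\in\bH[z]$ be monic, let $a,b$ be given by \eqref{aob}, and let $\cM=\cS(P)\times\cS(Q)$. For a quadruple $\nu$ of integers, let $\cM_\nu$ be the set of $(P',Q')\in\cM$ such that $K(P',Q')$ has indices $\nu$. Then $\cM_\nu\neq\emptyset$ if and only if
\begin{equation}
a\le\nu_1\le\nu_2\le\nu_3\le\nu_4\le b,\qquad\nu_1+\nu_2+\nu_3+\nu_4=2a+2b.
\label{adm}
\end{equation}
In this case $\cM_\nu$ is a smooth submanifold of $\cM$ of codimension $\tau(\nu)$, and its closure in $\cM$ is the union of the $\cM_{\nu'}$ with $\nu\preceq\nu'$.
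\end{theorem}

\begin{proof}
The conditions \eqref{adm} are necessary by Lemma \ref{L:bounds}. Assume that they hold. Define two maps on $\Gamma\times G\times G$ by
$$
\Psi(\gamma,u,v)=\gamma\cdot\Phi(u,v)\in\mathcal C,\qquad \pi(\gamma,u,v)=(P_u,Q_v)\in\cM.
$$
The first is a submersion by Lemma \ref{L:trans}, and the second is a surjective submersion. For every $\nu'$ we have $\Psi^{-1}(\cO_{\nu'})=\pi^{-1}(\cM_{\nu'})$.

Submersions are open maps, so taking their preimages commutes with taking closures. The description of the closure of $\cM_\nu$ therefore follows from Lemma \ref{L:feedback}. By \eqref{adm}, we have $\nu\preceq(a,a,b,b)$. So this closure contains the pair from Lemma \ref{L:complex}, and $\cM_\nu\ne\emptyset$.

Finally, $\Psi^{-1}(\cO_\nu)$ is a submanifold of codimension $\tau(\nu)$. Since $\pi$ is onto and is locally a projection, the same is true of $\cM_\nu$.
\end{proof}

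Theorem \ref{T:strata} may be compared with Rosenbrock's theorem \cite{R}, which lists the indices of all lattices $K$ with a prescribed $\R[z]$-module $\bH[z]/K$. That list is in general longer than \eqref{adm}, since such lattices need not be quasi-ideals.

\section{Explicit formulas for the Lagrange problem}

We return to the problem \eqref{lagr} under the assumption {\bf (A)}, with $n,m\ge1$. Let $P$ and $Q$ be the left and right minimal polynomials of $\Lambda$ and $\Omega$. We recall from \cite[Section 2]{B1} that
\begin{equation}
(uf)^{\bl}(\alpha)=u^{\bl}(\alpha)\,f^{\bl}(\alpha^u),\qquad
\alpha^u:=u^{\bl}(\alpha)^{-1}\alpha\,u^{\bl}(\alpha),
\label{prod}
\end{equation}
if $u^{\bl}(\alpha)\neq0$, and that $(uf)^{\bl}(\alpha)=0$ otherwise. Moreover, $P$ is the last term of the recursion $\pi_0=1$, $\pi_i=\pi_{i-1}\cdot(z-\alpha_i^{\pi_{i-1}})$, in which $\pi_{i-1}^{\bl}(\alpha_i)\ne0$ for $i=1,\ldots,n$. The right-sided statements are symmetric.

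Let $\mathcal X$ be the manifold of all configurations obtained by moving each node in its conjugacy class, keeping the left nodes distinct and the right nodes distinct.

\begin{theorem}\label{T:lagr}
The indices of the configurations in $\mathcal X$ are exactly the quadruples \eqref{list}. Each is attained on a submanifold of codimension $\tau(\nu)$. In particular:
\begin{enumerate}
\item The optimal degree bound $\nu_4-1$ takes all values from $n+m-1-\lfloor k/2\rfloor$ to $n+m-1$, and no others.
\item The least of these values is taken on an open dense subset of $\mathcal X$. On this subset, the solutions of a consistent problem that obey the bound form a single point if $k$ is even, and a real affine plane if $k$ is odd.
\item For $0\le e<\lfloor k/2\rfloor$, the configurations whose optimal bound is at least $n+m-1-e$ form a set of codimension $2k-4e-3$.
\end{enumerate}
\end{theorem}

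\begin{proof}
The polynomial $p_2$ is the least real polynomial vanishing on $\Lambda$, and the recursion gives $p_1p_2=P^\sharp P=\prod(z-\alpha_i)(z-\overline\alpha_i)$. The analogous statements hold for $Q$. So the invariant factors are constant on $\mathcal X$.

A class containing nodes of only one side contributes its number of nodes to both $a$ and $b$. A class containing a pair $\alpha_i,\beta_i$ contributes $\left[\begin{smallmatrix}0&2\\2&2\end{smallmatrix}\right]$ to $[\deg\lambda_{ij}]$, hence $1$ to $a$ and $2$ to $b$. Thus $a=n+m-k$ and $b=n+m$.

By the recursion, passing to minimal polynomials is a smooth map $\mathcal X\to\cM$. For $u\in G$ we have $u^{\bl}(\alpha_i)\ne0$, and by \eqref{prod}, $P_u$ is the left minimal polynomial of the nodes $\alpha_i^u$. These are distinct, because $\deg P_u=n$. The same holds on the right. So the surjective submersion $G\times G\to\cM$ factors smoothly through $\mathcal X$, with $(1,1)$ going to the initial configuration. Any configuration can serve as the initial one. Hence $\mathcal X\to\cM$ is a surjective submersion, and the first two assertions follow from Theorem \ref{T:strata}.

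Part (1) follows from Theorem \ref{T:range}. We have $\tau(\nu)=0$ only if $\nu_4-\nu_1\le1$, and together with \eqref{dims} this gives (2). If $\nu_4\ge n+m-e$, then
$$
\tau(\nu)\ge\sum_{i=1}^3(\nu_4-\nu_i-1)=4\nu_4-4(n+m)+2k-3\ge2k-4e-3.
$$
Equality holds for the quadruple in \eqref{list} with $\nu_4=n+m-e$ and $\nu_3-\nu_1\le1$. This proves (3).
\end{proof}

We now express the indices and the minimal degree in terms of the data. Let $P_i$ be the left minimal polynomial of $\Lambda\setminus\{\alpha_i\}$, and $Q_j$ the right minimal polynomial of $\Omega\setminus\{\beta_j\}$. Put
$$
x_i=P_i^{\bl}(\alpha_i)^{-1},\qquad y_j=Q_j^{\br}(\beta_j)^{-1},\qquad f_{\boldsymbol\ell}=\sum_iP_ix_ic_i.
$$
By \cite[Proposition 3.3]{B3}, the formula
\begin{equation}
f=f_{\boldsymbol\ell}+Ph,\qquad h=\sum_{i,j}x_i\psi_{ij}y_jQ_j,
\label{low}
\end{equation}
is a bijection from the arrays $(\psi_{ij})$ with $\alpha_i\psi_{ij}-\psi_{ij}\beta_j=c_i-d_j$ onto the solutions of \eqref{lagr} of degree less than $n+m$. These scalar equations are solved in \cite[Section 4]{B1}. For a consistent problem, one such array is
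$$
\psi^0_{ij}=\begin{cases}
(\alpha_i-\overline\alpha_i)^{-1}(c_i-d_i),& i=j\le k,\\[1mm]
\big(\overline\alpha_i(c_i-d_j)-(c_i-d_j)\beta_j\big)\big(\beta_j^2-2\beta_j\operatorname{Re}\alpha_i+|\alpha_i|^2\big)^{-1},&\text{otherwise}.
\end{cases}
$$
All others are obtained by adding to $\psi^0_{ii}$, for $i\le k$, an element $\mu_i$ of the plane $\Pi_i=\{\mu\in\bH:\alpha_i\mu=\mu\beta_i\}$. Define quaternions $w_t$ and real-linear maps $\mathcal V_l:\Pi_1\times\ldots\times\Pi_k\to\bH^l$ by
$$
w_t=\sum_{i,j}x_i\psi^0_{ij}\beta_j^ty_j,\qquad
\mathcal V_l\mu=\Big(\sum_{i=1}^kx_i\mu_i\beta_i^ty_i\Big)_{t=0}^{l-1}.
$$

\begin{theorem}\label{T:explicit}
The indices are determined by the equalities
\begin{equation}
\sum_{j=1}^4(n+m-l-\nu_j)_+=\dim\ker\mathcal V_l\qquad(l\ge0).
\label{ker}
\end{equation}
Suppose that the problem \eqref{lagr} is consistent. If $f_{\boldsymbol\ell}$ solves it, then $f_{\boldsymbol\ell}$ is its only solution of minimal degree. Otherwise the minimal degree is $n+m-1-l$, where $l\ge0$ is the largest integer for which the equation
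\begin{equation}
\mathcal V_l\mu=-(w_0,\ldots,w_{l-1})
\label{mom}
\end{equation}
is solvable. The solutions of minimal degree then correspond, via \eqref{low}, to the solutions $\mu$ of \eqref{mom}.
\end{theorem}

\begin{proof}
The recursion for $Q$, with $\beta_j$ taken last, gives $y_jQ=(z-\beta_j)y_jQ_j$. Hence $y_jQ_jQ^{-1}=(z-\beta_j)^{-1}y_j$. Expanding at infinity, we get for $h$ in \eqref{low}
$$
hQ^{-1}=\sum_{t\ge0}z^{-t-1}\Big(w_t+\sum_{i=1}^kx_i\mu_i\beta_i^ty_i\Big).
$$
Thus $\deg(Ph)<n+m-l$ if and only if \eqref{mom} holds. For zero target values, this and \eqref{dims} give \eqref{ker}. These equalities determine the indices, because $\nu_4\le n+m$. Finally, $\deg f_{\boldsymbol\ell}<n$, so $\deg f=\deg(Ph)\ge n$ whenever $h\neq0$. The remaining assertions follow.
\end{proof}

\begin{example}\label{E:two}
Let $n=m=k=2$. The possible indices are $(3,3,3,3)$, $(2,3,3,4)$ and $(2,2,4,4)$, with codimensions $0$, $1$ and $4$. Here $x_2=-x_1$ and $y_2=-y_1$, so $\mathcal V_1\mu=x_1(\mu_1+\mu_2)y_1$. By \eqref{ker}, the number of indices equal to $2$ is $\dim(\Pi_1\cap\Pi_2)$.

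This intersection is non-zero exactly when the pairs $(\alpha_1,\alpha_2)$ and $(\beta_1,\beta_2)$ are simultaneously conjugate, that is, when $|\alpha_1-\alpha_2|=|\beta_1-\beta_2|$. It is two-dimensional exactly when, in addition, $\alpha_1$ and $\alpha_2$ commute. So if $|\alpha_1-\alpha_2|\neq|\beta_1-\beta_2|$, every consistent problem with these four nodes has a unique solution of degree at most two. If the two distances are equal, some consistent problems require a cubic.
\end{example}

\begin{remark}
The full list \eqref{adm} does not carry over to other quaternion algebras, although the ranges in Theorem \ref{T:range} do. Let $D\subset\bH$ consist of the quaternions with rational coordinates, and take $\alpha_1=\beta_1={\bf i}$ and $\alpha_2=\beta_2={\bf i}+{\bf j}$. The indices do not change under the extension of scalars from $\mathbb Q$ to $\R$. No conjugate of ${\bf i}$ in $D$ commutes with a conjugate of ${\bf i}+{\bf j}$, since their ratio would be $\pm\sqrt2$. By Example \ref{E:two}, the quadruple $(2,2,4,4)$ does not occur for these conjugacy classes in $D$.
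\end{remark}

\end{document}
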